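\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\begin{document}

\title{A Short Proof of the Simple Piecewise Geodesic Interpolation Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Boedihardjo and Geng proved that a Jordan curve on a Riemannian manifold has
arbitrarily fine piecewise minimizing geodesic interpolations which are Jordan
curves and which use finitely many prescribed partition points. We give a short
proof, based on one choice of radius at each point of the curve and on the
triangle inequality. The argument also applies to non-closed simple curves, to
curves in arbitrary normed spaces and to embedded graphs.

\medskip
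\noindent\textbf{Keywords}\quad Jordan Curves $\cdot$ Inscribed Polygons $\cdot$
Geodesic Interpolation $\cdot$ Simple Chains

\noindent\textbf{Mathematics Subject Classification (2020)}\quad 41A05 $\cdot$ 53C22
\end{abstract}

\section{Introduction}

Many statements about Jordan curves are proved first for simple polygons and then
by passing to a limit. For the Jordan curve theorem a uniformly close polygon is
enough (see Tverberg \cite{Tv}). To control the length or the $p$-variation, one
wants the polygon to interpolate the curve, and the difficulty is that an
interpolation can cross itself however fine the partition is. Boedihardjo and
Geng \cite[Theorem 2.2]{BG} showed that on any Riemannian manifold there are
arbitrarily fine partitions for which this does not happen, and that finitely
many partition points may be prescribed. Their theorem has recently been used for
the rectangular peg problem \cite{AI,LP} and for extremal problems about curves
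on manifolds \cite{Eh,Pi}. Here we give a short proof of it in full generality.

Two earlier arguments treat planar curves without prescribed points. One, due to
Field, appears in Werness \cite{We} and concerns non-closed curves. The other
starts from a fine inscribed polygon and cuts off loops until none is left; see
Kanovei and Reeken \cite[Lemma 2]{KR}, who attribute it to Jordan. Cutting off a
loop discards vertices, so it may discard a prescribed one. The proof in
\cite{BG}, which is the only one we know of for the full statement, therefore has
several stages. Non-closed curves are treated first, by last exit times and a
lemma on crossing geodesics. The prescribed points are then surrounded by convex
balls, inside which the curve is replaced by radial segments. Finally the
remaining arcs are interpolated inductively at smaller scales, and a second
geometric lemma keeps them away from the radial segments.

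Our proof has a single stage. The prescribed points cut the curve into arcs, and
we give each point of the curve a radius equal to \emph{one third of its distance
to the arcs that do not contain it}. Along each arc we take a chain of the
corresponding balls with as few members as possible. The polygon through the
centres is then simple. No separate construction is made near the prescribed
points, and no induction, convexity or analysis of equality cases is needed.

The tools are classical. The inequality for crossing edges is the one behind loop
cutting in \cite{KR} and behind \cite[Lemma 2.2]{BG}. Our Lemma \ref{lem:chain} is
an ordered form of the simple chain theorem of point-set topology (see
\cite[Section 26]{Wi}), proved in the manner of Cousin's lemma. Radii
proportional to the distance from another set are familiar from the proof that
metric spaces are completely normal. What we believe to be new is the use of the
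radius \eqref{eq:radius} in this problem, together with the observation that the
crossing argument is unaffected when every vertex has its own radius.

We also give two further applications of the argument, to normed spaces and to
embedded graphs. The proof of the main theorem does not depend on them.

By a curve we always mean a continuous map on a compact interval. A non-closed
simple curve is an injective one. A curve $\gamma$ on $[0,1]$ is a Jordan curve
if $\gamma_0=\gamma_1$ and $\gamma$ is injective on $[0,1)$.

\section{Simple Interpolation of Jordan and Simple Curves}

In this section $M$ is a connected Riemannian manifold, not necessarily complete,
with distance function $d$. All that we need from Riemannian geometry is the
textbook fact that the injectivity radius has a positive lower bound on a compact
set.

\begin{lem}\label{lem:normal}
Every compact set $K\subset M$ admits an $\eta>0$ with the following property.
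For $x\in K$, the map $\exp_x$ is a diffeomorphism from $\{v\in T_xM:|v|<\eta\}$
onto the metric ball $B(x,\eta)$, and for $|v|<\eta$ the radial curve
$s\mapsto\exp_x(sv)$, $0\leqslant s\leqslant1$, is the unique minimizing geodesic
in $M$ from $x$ to $\exp_xv$.
\end{lem}

\begin{proof}
Covering $K$ by finitely many totally normal neighbourhoods
\cite[Chapter 3, Theorem 3.7]{dC} gives an $\eta$ such that, for all $x\in K$,
$\exp_x$ is a diffeomorphism of $\{|v|<\eta\}$ onto an open set. Such a set is
the metric ball of the same radius, and its radial geodesics are uniquely
minimizing \cite[Proposition 6.11 and Corollary 6.13]{Le}.
\end{proof}

We write $\overline{xy}$ for the image of this geodesic from $x$ to $y$. The main
theorem is as follows.

\begin{thm}[Boedihardjo--Geng]\label{thm:jordan}
Suppose we are given a Jordan curve $\gamma:[0,1]\to M$, finitely many prescribed
times in $[0,1]$, and $\varepsilon>0$. Then some partition
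\[
\mathcal P:\ 0=t_0<t_1<\cdots<t_n=1
\]
has the following properties:

(1) it contains every prescribed time;

(2) $t_i-t_{i-1}<\varepsilon$ for every $i$;

(3) for every $i$ there is exactly one minimizing geodesic in $M$ from
$\gamma_{t_{i-1}}$ to $\gamma_{t_i}$, and the concatenation $\gamma^{\mathcal P}$
of these geodesics is a Jordan curve.
\end{thm}

The proof uses one elementary lemma. Given a positive function $r$ on the image
of a curve, we call two points $x,y$ of the image \emph{linked} if
\[
d(x,y)\leqslant r(x)+r(y).
\]
In Euclidean space this says that the closed balls of radii $r(x)$ and $r(y)$
about $x$ and $y$ meet. No continuity of $r$ is assumed.

\begin{lem}\label{lem:chain}
For any curve $\gamma:[a,b]\to M$ and any positive function $r$ on its image,
there is a partition $a=s_0<\cdots<s_l=b$ such that, for $i<k$, the points
$\gamma_{s_i}$ and $\gamma_{s_k}$ are linked if and only if $k=i+1$.
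\end{lem}

\begin{proof}
Call $a=s_0<\cdots<s_l\leqslant b$, where $l\geqslant0$, a \emph{chain} if
$\gamma_{s_{i-1}}$ and $\gamma_{s_i}$ are linked for $1\leqslant i\leqslant l$.
Let $c$ be the supremum of the last terms of all chains. Since $r(\gamma_c)>0$,
the point $\gamma_t$ is linked to $\gamma_c$ for all $t$ near $c$. Hence some
chain ends at $c$, and if $c<b$ it could be extended beyond $c$. So some chain
ends at $b$; take one with the fewest terms. If $\gamma_{s_i}$ and $\gamma_{s_k}$
were linked with $k>i+1$, the terms between $s_i$ and $s_k$ could be deleted.
\end{proof}

The idea is now to choose $r$ so that links occur only within the arcs between
prescribed points. Lemma \ref{lem:chain} then gives a polygon in which only
consecutive vertices are linked, whereas a crossing would force an extra link.

\begin{proof}[Proof of Theorem \ref{thm:jordan}]
Take $\eta$ from Lemma \ref{lem:normal} with $K=\gamma([0,1])$. By uniform
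continuity, there is a partition $0=\tau_0<\cdots<\tau_m=1$ with $m\geqslant4$,
of mesh less than $\varepsilon$ and containing the prescribed times, such that
each arc $A_j=\gamma([\tau_{j-1},\tau_j])$ has diameter less than $\eta$. Every
refinement of it satisfies (1), (2) and the first half of (3).

For $x\in K$ define
\begin{equation}\label{eq:radius}
r(x)=\tfrac13\min\{d(x,A_j):\ x\notin A_j\}.
\end{equation}
This is a positive number, because the arcs are compact and $x$ lies on at most
two of them. If no arc contains both $x$ and $y$, then $x\neq y$ and both $r(x)$
and $r(y)$ are at most $\frac13d(x,y)$. Thus \emph{linked points lie on a common
arc}.

Apply Lemma \ref{lem:chain} with this $r$ on each $[\tau_{j-1},\tau_j]$, and let
$\mathcal P$ be the union of the resulting partitions. The polygon
$\gamma^{\mathcal P}$ has $n\geqslant4$ distinct, cyclically ordered vertices.
Since $\gamma$ is a Jordan curve, the vertices lying on $A_j$ are exactly those
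which the lemma supplies for $[\tau_{j-1},\tau_j]$. Therefore
\begin{equation}\label{eq:links}
\text{two distinct vertices are linked if and only if they are consecutive.}
\end{equation}

Suppose that two edges $\overline{xy}$ and $\overline{zw}$ with no common vertex
meet at a point $p$. Label them so that $x,y,z,w$ are in cyclic order. Then $x,z$
are not consecutive, and neither are $y,w$. As the edges are minimizing,
\eqref{eq:links} gives
\begin{equation}\label{eq:cross}
\begin{aligned}
r(x)+r(z)+r(y)+r(w)&<d(x,z)+d(y,w)\\
&\leqslant d(x,p)+d(p,z)+d(y,p)+d(p,w)\\
&=d(x,y)+d(z,w)\\
&\leqslant r(x)+r(y)+r(z)+r(w),
\end{aligned}
\end{equation}
which is absurd. So edges with no common vertex are disjoint.

Two adjacent edges $\overline{yx}$ and $\overline{yz}$ are, in normal coordinates
on $B(y,\eta)$, straight segments issuing from the origin. If they share a point
other than $y$, then one contains the other, say $z\in\overline{xy}$. The other
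edge $\overline{zw}$ at $z$ then meets $\overline{xy}$. But $x,y,z,w$ are distinct
since $n\geqslant4$, so this has just been excluded. Hence adjacent edges meet
only at their common vertex, and $\gamma^{\mathcal P}$ is a Jordan curve.
\end{proof}

A small change gives the result for non-closed curves. This contains
\cite[Theorem 2.1]{BG}, as well as the version with prescribed points which is
stated there as a remark.

\begin{thm}\label{thm:arc}
Theorem \ref{thm:jordan} remains true when ``Jordan curve'' is replaced by
``non-closed simple curve'' in both the hypothesis and the conclusion.
\end{thm}

\begin{proof}
Proceed as before, but count $\{\gamma_0\}$ and $\{\gamma_1\}$ among the arcs in
\eqref{eq:radius}. With linear order in place of cyclic order, \eqref{eq:links}
and \eqref{eq:cross} are unchanged. So is the last paragraph, unless $z$ is
$\gamma_0$ or $\gamma_1$ and thus has no other edge. In that case $\{z\}$ is an
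arc containing neither $x$ nor $y$, so $z\in\overline{xy}$ gives
\begin{equation}\label{eq:end}
d(x,y)=d(x,z)+d(z,y)\geqslant3r(x)+3r(y).
\end{equation}
This is impossible, since $x$ and $y$ are linked.
\end{proof}

\begin{rem}
The discontinuity of $r$ is what takes care of the prescribed points. As $x$
approaches a point where two arcs meet, $r(x)$ tends to $0$, which keeps the two
arcs apart. At the point itself $r$ jumps to a positive value, which lets a chain
reach it in finitely many steps.
\end{rem}

\begin{rem}
The partition can be made as explicit as the one in \cite{BG}, by using their
last exit rule with the radius \eqref{eq:radius}. On $[a,b]=[\tau_{j-1},\tau_j]$
put $s_0=a$ and, as long as $s_i<b$,
\[
s_{i+1}=\max\{t\in[s_i,b]:\ \gamma_t\text{ is linked to }\gamma_{s_i}\}.
\]
An arc which misses $x$ misses all nearby points $y$, so
$r(y)\leqslant r(x)+\frac13d(x,y)$ for $y$ near $x$. Thus $r$ is upper
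semicontinuous and the set above is closed. Its maximum exceeds $s_i$ because
$r(\gamma_{s_i})>0$. If the sequence never reached $b$, it would increase strictly
to a limit $c$. For large $i$ the points $\gamma_{s_i}$ and $\gamma_c$ would be
linked, giving the contradiction $s_{i+1}\geqslant c$. So the rule produces a
partition, and by maximality it has the property in Lemma \ref{lem:chain}.
\end{rem}

\section{Applications}

Lemma \ref{lem:chain} and the choice of $r$ make sense in any metric space. About
the edges, which are simple arcs, we have used only two facts:

\smallskip
(a) $d(x,p)+d(p,y)=d(x,y)$ for every $p\in\overline{xy}$;

(b) if two edges with a common vertex share another point, then one contains the
other.

\smallskip
\noindent We record two consequences.

\subsection{Curves in normed spaces}

It is remarked in \cite{BG}, without details, that the results extend to infinite
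dimensions under suitable assumptions on geodesics. For normed spaces no
assumption is needed.

\begin{thm}
Let $\gamma$ be a Jordan curve (respectively, a non-closed simple curve) in a real
normed space. Every partition of its parameter interval has a refinement over
which the piecewise linear interpolation of $\gamma$ is a Jordan curve
(respectively, a non-closed simple curve).
\end{thm}

\begin{proof}
Straight segments satisfy (a) and (b) for every norm. Hence the proofs of Theorems
\ref{thm:jordan} and \ref{thm:arc} apply, with the condition involving $\eta$
omitted.
\end{proof}

\subsection{Embedded graphs}

The definition \eqref{eq:radius} does not depend on how many arcs meet at a point.

\begin{thm}
Consider finitely many non-closed simple curves in $M$, any two of which meet only
at common endpoints. Any partitions of their parameter intervals have refinements
over which the piecewise minimizing geodesic interpolations are uniquely defined,
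are simple, and again meet only at common endpoints.
\end{thm}

\begin{proof}
Take $\eta$ for the union of the curves. Refine the partitions so that each curve
is cut into at least two arcs, all of diameter less than $\eta$, and count each
endpoint of a curve as a further, one-point arc. Define $r$ by \eqref{eq:radius}
and apply Lemma \ref{lem:chain} to every non-degenerate arc. As in
\eqref{eq:links}, two distinct vertices of the resulting graph are linked if and
only if they are adjacent. Every cycle runs through at least two of the curves,
so the graph has no multiple edges and no triangles.

Let $\overline{xy}$ and $\overline{zw}$ be edges with no common vertex. If $x,z$
or $y,w$ are adjacent, then neither $x,w$ nor $y,z$ are, as there are no
triangles. After exchanging $z$ and $w$ if necessary, \eqref{eq:cross} therefore
shows that the two edges are disjoint.

If distinct edges $\overline{yx}$ and $\overline{yz}$ share a point other than
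$y$, then by (b) we may assume $z\in\overline{xy}$. By \eqref{eq:end}, $z$ is not
an endpoint of any of the curves, so it has another edge $\overline{zw}$. This
edge meets $\overline{xy}$ and, as there are no triangles, has no vertex in common
with it. This contradicts the previous paragraph.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AI} T. Asano and Y. Ike, Liouville regular Jordan curves,
arXiv:2609.11598, 2026.

\bibitem{BG} H. Boedihardjo and X. Geng, Simple piecewise geodesic interpolation
of simple and Jordan curves with applications, \emph{Constr. Approx.} 42 (2015),
161--180. Numbering refers to arXiv:1309.1576.

\bibitem{dC} M. P. do Carmo, \emph{Riemannian Geometry}, Birkh\"auser, 1992.

\bibitem{Eh} M. Ehler, Optimal asymptotic bounds for design curves on manifolds,
arXiv:2611.01895, 2026.

\bibitem{KR} V. Kanovei and M. Reeken, A nonstandard proof of the Jordan curve
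theorem, arXiv:math/9608204, 1996.

\bibitem{Le} J. M. Lee, \emph{Introduction to Riemannian Manifolds}, 2nd edition,
Springer, 2018.

\bibitem{LP} X. Li and Y. Pan, Rectangular pegs on Jordan curves of finite
$p$-variation, arXiv:2609.04918, 2026.

\bibitem{Pi} J. V. M. Pimentel, The mean distance to a simple closed curve on the
sphere, arXiv:2609.09638, 2026.

\bibitem{Tv} H. Tverberg, A proof of the Jordan curve theorem, \emph{Bull. London
Math. Soc.} 12 (1980), 34--38.

\bibitem{We} B. M. Werness, Regularity of Schramm--Loewner evolutions, annular
crossings, and rough path theory, \emph{Electron. J. Probab.} 17 (2012);
arXiv:1107.3524.

\bibitem{Wi} S. Willard, \emph{General Topology}, Addison-Wesley, 1970.

\end{thebibliography}

\end{document}
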